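\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand{\hind}{\mathsf{HT}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\kl}{\mathsf{KL}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfa}{\mathsf{ZFA}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ac}{\mathsf{AC}}
\newcommand{\fdf}{\mathrm{Fin}=\mathrm{D}\text{-}\mathrm{Fin}}
\newcommand{\M}{\mathfrak M}
\DeclareMathOperator{\fs}{FS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Short sums and weak choice]{Hindman's theorem for short sums\\ in the hierarchy of choice principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

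\begin{document}

\begin{abstract}
Hindman's finite unions theorem for arbitrary infinite sets, $\hind$, is a weak choice principle. Its restriction $\hind_n(k)$ to $k$ colours and sums of at most $n$ terms is known to be equivalent to $\hind$ when $n\geq4$. We determine all relations among the remaining cases: every assignment of truth values to the principles $\hind_2(k)$ and $\hind_3(k)$ that respects the obvious monotonicity is consistent with $\zf+\neg\hind$. This answers two questions of Fern\'andez-Bret\'on.
\end{abstract}

\maketitle

\section{Introduction}

Hindman's theorem~\cite{hindman}, in its finite unions form, says that if the finite subsets of $\mathbb N$ are coloured with finitely many colours, then some infinite family of pairwise disjoint finite sets has all its finite unions in one colour. Let $\hind$ be the assertion that this remains true with any infinite set $X$ in place of $\mathbb N$. This assertion is provable in $\zfc$ but not in $\zf$, and Fern\'andez-Bret\'on~\cite{fb} determined its position among the classical weak choice principles. Disjoint unions are sums in the Boolean group $([X]^{<\omega},\bigtriangleup)$, and he also considered the principles that result from bounding the number of summands. They are the subject of this paper.

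\begin{definition}
For $Y\subseteq[X]^{<\omega}$, let $\fs_{\leq n}(Y)$ be the set of symmetric differences of at least one and at most $n$ distinct members of $Y$. The principle $\hind_n(k)$ says that for every infinite $X$ and every $d:[X]^{<\omega}\longrightarrow k$ there is an infinite $Y\subseteq[X]^{<\omega}$ such that $d$ is constant on $\fs_{\leq n}(Y)$.
\end{definition}

By work of Brot, Cao and Fern\'andez-Bret\'on~\cite{bcf}, $\hind_n(k)$ is equivalent to $\hind$ for $n\geq4$ and $k\geq2$, while $\hind_2(k)$ follows from Ramsey's theorem for pairs, $\rt$. Two questions were left open in~\cite[Section 5]{fb}. Is $\hind_3(k)$ equivalent to $\hind$ (see also~\cite[Question 5.1(1)]{bcf})? Are the principles $\hind_2(k)$, $k\geq2$, equivalent to each other? The strength of $\hind$ does not depend on the number of colours~\cite{fb}, and neither does that of Ramsey's theorem~\cite{forster-truss}. Tachtsis~\cite{tachtsis} has since studied $\hind$ and its weak forms in further permutation models, and Venkataramani~\cite{venkataramani} has shown that the analogous hierarchy for Gowers' theorem collapses to $\hind$. We know of no earlier answer to either question.

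Both answers are negative. In fact $\zf$ proves no relation among these principles, or among their conjunctions, other than monotonicity in $n$ and $k$. Below, $\kl$ is K\"onig's lemma, and Form 82 says that every infinite set has a Dedekind-infinite powerset. All independence results assume that $\zf$ is consistent.

\begin{theorem}\label{main}
Let $1\leq k_3\leq k_2\leq\infty$. There is a model of $\zf+\kl+\neg\hind$ in which, for every finite $k\geq2$,
\[
\hind_2(k)\iff k\leq k_2\qquad\text{and}\qquad\hind_3(k)\iff k\leq k_3.
\]
If $k_2=\infty$, the model can be taken to satisfy $\rt$. If also $k_3=\infty$, it can in addition be taken to satisfy the negation of Form 82.
\end{theorem}

\begin{corollary}\label{implications}
For $m,n,k,l\geq2$, the implication $\hind_n(k)\Rightarrow\hind_m(l)$ is provable in $\zf$ if and only if either $n\geq4$, or both $m\leq n$ and $l\leq k$.
\end{corollary}

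\begin{figure}[ht]
\[
\xymatrix@C=1.7em@R=1.3em{
\text{Form 82} & \hind\ar@{=>}[l]\ar@{=>}[r] & \cdots\ar@{=>}[r] & \hind_3(4)\ar@{=>}[r]\ar@{=>}[dd] & \hind_3(3)\ar@{=>}[r]\ar@{=>}[dd] & \hind_3(2)\ar@{=>}[dd]\\
 & \fdf\ar@{=>}[u]\ar@{=>}[d] & & & & \\
\kl & \rt\ar@{=>}[l]\ar@{=>}[r] & \cdots\ar@{=>}[r] & \hind_2(4)\ar@{=>}[r] & \hind_2(3)\ar@{=>}[r] & \hind_2(2)
}
\]
\caption{All implications between these principles follow from the arrows shown.}\label{diagram}
\end{figure}

Two cases of Theorem~\ref{main} were known. Cohen's basic model has $k_2=k_3=1$, and Mostowski's linearly ordered model has $k_2=\infty$ and $k_3=1$; see~\cite[Section 5]{fb} and~\cite[Proposition 4.17]{bcf}. The theorem also lets us place $\hind_3(k)$ among all the classical principles considered in~\cite{fb}; see Figure~\ref{diagram} and Corollary~\ref{classical}.

Section~\ref{basic} collects the known results that we use. Section~\ref{intervals} treats the case $k_3=\infty$ with an explicit permutation model, and can be read on its own. The other cases take more work. Section~\ref{templates} contains the combinatorial argument that distinguishes $k$ colours from $k+1$. Section~\ref{models} builds permutation models in which that argument can be applied inside every infinite Dedekind-finite set, and Section~\ref{truth} determines which principles hold in them.

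\section{Some basic results}\label{basic}

The principle $\fdf$ says that $\omega$ injects into every infinite set, that is, every infinite set is Dedekind-infinite. The principle $\rt$ says that every $2$-colouring of the pairs from an infinite set has an infinite homogeneous set, and $\kl$ says that every countable family of nonempty finite sets has a choice function. The following facts are proved or recalled in~\cite[Sections 2 and 5]{fb}.

\begin{proposition}\label{known}
In $\zf$ we have $\fdf\Rightarrow\hind\Rightarrow\textup{Form 82}$ and $\fdf\Rightarrow\rt\Rightarrow\kl$. For each $k\geq2$, $\rt$ implies $\hind_2(k)$, and $\hind$ is equivalent to $\hind_n(k)$ for each $n\geq4$.
\end{proposition}

Hindman's and Ramsey's theorems for $\omega$ need no choice. It is therefore enough to verify $\hind_n(k)$ or $\rt$ on infinite Dedekind-finite sets.

\subsection{Permutation models and transfer}

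We build permutation models inside a model of $\zfa+\ac$, as in~\cite[Chapter 4]{jech}. If one group from the filter fixes every element of a set $X$ of the model, then $X$ is well-orderable in the model.

Pincus~\cite[Metatheorem 2A6]{pincus} proved that a finite conjunction of injectively boundable statements is consistent with $\zf$ if it holds in a permutation model; see also~\cite[Section 3.1]{fb}. These statements include ``some set $x$ satisfies $\varphi(x)$'' and ``every Dedekind-finite set $x$ satisfies $\varphi(x)$'', whenever $\varphi(x)$ is equivalent to its relativization to $\wp^{\omega+1}(x)$. The negations of $\hind$, $\hind_n(k)$ and Form 82 have the first form. The principles $\hind_n(k)$, $(\forall k)\hind_n(k)$ and $\rt$ have the second form. So does $\kl$, which is equivalent to saying that no Dedekind-finite set is the union of an $\omega$-sequence of pairwise disjoint nonempty finite sets. Hence it suffices to prove Theorem~\ref{main} with permutation models.

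\subsection{Central sets}\label{central}

The results of this subsection will be applied in the ground model, where $\ac$ holds. A subset of an infinite commutative semigroup $S$ is \emph{central} if it belongs to a minimal idempotent of $\beta S$. Minimal idempotents exist, and a surjective homomorphism $S\longrightarrow W$ sends minimal idempotents of $\beta S$ to minimal idempotents of $\beta W$. For these facts and the two quoted in the next proof, see~\cite[Chapters 1--5 and 14]{hs}.

\begin{lemma}\label{recurrence}
Let $Z\subseteq S$ and $C\subseteq W$ be central sets in infinite commutative semigroups, and let $g_1,\ldots,g_m:S\longrightarrow W$ be homomorphisms. There are $w\in Z$ and $r\in W$ such that $r+g_i(w)\in C$ for all $i$.
\end{lemma}

\begin{proof}
By the Galvin--Glazer theorem, $Z$ contains all finite sums of some sequence $\langle w_t\mid t<\omega\rangle$. Furstenberg's Central Sets Theorem, in its version for commutative semigroups, gives for any finitely many sequences $\langle y_{i,t}\mid t<\omega\rangle$ in $W$ an $r\in W$ and a nonempty finite $E\subseteq\omega$ such that $r+\sum_{t\in E}y_{i,t}\in C$ for all $i$. Take $y_{i,t}=g_i(w_t)$ and $w=\sum_{t\in E}w_t$.
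\end{proof}

If $W$ is a free commutative semigroup, let $\widetilde W$ be the semigroup of nonzero finite combinations of its generators with nonnegative rational coefficients. Homomorphisms $S\longrightarrow W$ between free commutative semigroups extend linearly to $\widetilde S\longrightarrow\widetilde W$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Given $d:W\longrightarrow k$, define
\[
\tilde d:\widetilde W\longrightarrow k,\qquad\tilde d(x)=\lim_{m\to\mathcal U}d(m!\,x).
\]
Suppose that $w\in\widetilde S$ and $r\in\widetilde W$ satisfy finitely many conditions of the form $\tilde d(g(w))=j$ or $\tilde d(r+g(w))=j$, each with a homomorphism $g:S\longrightarrow W$. Then for $\mathcal U$-almost all $m$, the elements $m!\,w$ and $m!\,r$ belong to $S$ and $W$ and satisfy the same conditions with $d$ in place of $\tilde d$. We refer to this step as \emph{clearing denominators}.

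\section{$\hind_3(k)$ vs.\ $\hind$}\label{intervals}

Let $\{a_i\mid i<\omega\}$ be the set of atoms. An \emph{$n$-interval} is a set $\{a_i\mid j2^n\leq i<(j+1)2^n\}$, and $\mathcal I_n$ is the set of $n$-intervals with $j\geq1$. Let $G$ be the group of permutations that move only finitely many atoms. Let $G_n$ consist of those members of $G$ that fix $a_i$ for $i<2^n$ and map each member of $\mathcal I_n$ onto a member of $\mathcal I_n$ in the order-preserving way. We identify $G_n$ with the finitary symmetric group of $\mathcal I_n$. Then $G_{n+1}$ lies in the alternating subgroup of $G_n$.

Each atom is fixed by some $G_n$, and each $\pi\in G$ centralizes $G_n$ for all large $n$. So the $G_n$ generate a normal filter. Let $\mathcal N$ be the resulting permutation model. The next lemma plays the role that a lemma of Blass~\cite[p.~389]{blass} plays for the First Fraenkel Model.

\begin{lemma}\label{interval-copy}
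Let $X$ be an infinite Dedekind-finite set of $\mathcal N$ that is fixed by $G_n$. For some $m>n$ there is an injection $\mathcal I_m\longrightarrow X$ that is fixed by $G_m$.
\end{lemma}

\begin{proof}
Since $X$ is not well-orderable, some $x\in X$ is moved by $G_{n+1}$. Choose $m>n$ such that $G_m$ fixes $x$, and let $L\neq\varnothing$ be the set of members of $\mathcal I_n$ contained in $\{a_i\mid i<2^m\}$. For $b\in\mathcal I_m$ and $i<2^{m-n}$, let $b_i$ be the $i$-th $n$-interval in $b$. For $u\in L$ define $f_{u,i}:\mathcal I_m\longrightarrow X$ by
\[
f_{u,i}(b)=(u\ b_i)\,x,
\]
where $(u\ b_i)\in G_n$ is a transposition. This function is fixed by $G_m$, which acts $2$-transitively on $\mathcal I_m$. So it is either injective or constant.

Suppose that every $f_{u,i}$ is constant. Then $x$ is fixed by the $3$-cycles $(u\ b_i)(u\ b'_i)$, for all $u$, $i$ and $b\neq b'$. Their supports form a connected hypergraph covering $\mathcal I_n$, so they generate the finitary alternating group of $\mathcal I_n$. That group contains $G_{n+1}$, a contradiction.
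\end{proof}

\begin{theorem}\label{interval-model}
In $\mathcal N$, the principles $\rt$ and $(\forall k)\hind_3(k)$ hold and Form 82 fails.
\end{theorem}

\begin{proof}
Let $X$ be infinite and Dedekind-finite, and let $d:[X]^{<\omega}\longrightarrow k$. Apply Lemma~\ref{interval-copy} with an $n$ such that $G_n$ fixes both $X$ and $d$, and pull $d$ back to $[\mathcal I_m]^{<\omega}$. The resulting colouring is $G_m$-invariant, so it has the form $z\longmapsto\chi(|z|)$. In particular it is constant on pairs, which proves $\rt$.

By Schur's theorem there are $1\leq p\leq q$ with $\chi(2p)=\chi(2q)=\chi(2p+2q)$. Choose $m'$ with $2^{m'-m}>2q$. Let $R$ be a set of $2q-p$ members of $\mathcal I_m$ contained in $\{a_i\mid i<2^{m'}\}$. For $b\in\mathcal I_{m'}$, let $P_b$ be the set of the first $p$ many $m$-intervals in $b$. The infinite family $\{R\cup P_b\mid b\in\mathcal I_{m'}\}$ is fixed by $G_{m'}$, so it belongs to $\mathcal N$. Sums of one, two and three of its members have sizes $2q$, $2p$ and $2p+2q$. This proves $\hind_3(k)$.

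Finally, each $G_n$ has finitely many orbits on the atoms, so it fixes only finitely many sets of atoms. Hence $\mathcal N$ contains no injective $\omega$-sequence of sets of atoms.
\end{proof}

By Proposition~\ref{known}, $\kl$ holds and $\hind$ fails in $\mathcal N$. This proves Theorem~\ref{main} for $k_3=\infty$. In the terminology of~\cite{bcf}, the set of atoms of $\mathcal N$ is H-finite and H$_3$-infinite.

\section{$k$ colours vs.\ $k+1$ colours}\label{templates}

Fix $k\geq1$. In this section and the next, a \emph{colouring} takes values in $\{0,\ldots,k\}$, while the letter $d$ is reserved for functions with only $k$ values.

Given finite sets $F$, $P\neq\varnothing$ and $V$, consider $F\sqcup(V\times P)$, and call the sets $\{v\}\times P$ its \emph{blocks}. The \emph{span} of a subset $z$ is the set of $v\in V$ whose block meets $z$. We say that $z$ is \emph{small} if its span has at most three elements. A \emph{$T$-graph} on $V$ is a function $[V]^2\longrightarrow T$.

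\begin{definition}
A \emph{template} $\Theta=(F,P,T,\theta)$ consists of a finite set $F$ (the \emph{root}), nonempty finite sets $P$ (the \emph{petal}) and $T$ (the \emph{labels}), and a rule $\theta$. To each $T$-graph $\gamma$ on a finite set $V$, the rule assigns a colouring $\theta_\gamma$ of the small subsets of $F\sqcup(V\times P)$, subject to two conditions.
\begin{enumerate}[(T1)]
\item If $\iota:V\longrightarrow V'$ is injective and $\gamma$ is the pullback of $\gamma'$, then $\theta_\gamma(z)=\theta_{\gamma'}(\iota z)$. Here $\iota$ acts trivially on $F$ and $P$.
\item For $V=\{0,1\}$, distinct labels $\sigma$ on the only pair give distinct colourings $\theta_\sigma$.
\end{enumerate}
A colouring of all subsets of $F\sqcup(V\times P)$ \emph{obeys} $\Theta$ if it extends some $\theta_\gamma$. We then also call it a \emph{$\Theta$-configuration} on $V$. Isomorphisms of configurations are induced by bijections of the sets $V$.
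\end{definition}

By (T1), a template is determined by graphs with at most three vertices, so we regard it as a finite object. By (T2), the graph $\gamma$ can be read off from the colouring. Consequently a colouring obeys $\Theta$ if and only if it does so on the union of $F$ with any at most three blocks.

For $Q\subseteq P$ write $Q^{[m]}=\{0,\ldots,m-1\}\times Q$. When there is only one label we omit the subscript of $\theta$. The next definition describes two ways for a template to exclude monochromatic short sums.

\begin{definition}
A template is a \emph{$2$-template} if, for each nonempty $Q\subseteq P$, the value $\theta_\sigma(Q^{[2]})$ is a nonconstant function of $\sigma\in T$. It is a \emph{$3$-template} if $|T|=1$ and, for each nonempty $Q\subseteq P$ and each $E\subseteq F$, we have $\theta(Q^{[2]})<k$ and the three colours
\[
\theta(E\cup Q^{[1]}),\qquad\theta(Q^{[2]}),\qquad\theta(E\cup Q^{[3]})
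\]
are not all equal.
\end{definition}

There are examples with $F=\varnothing$ and $|P|=1$, which we call the \emph{initial} templates. The initial $2$-template has $T=\{0,1\}$, colours each pair with its label, and gives other small sets colour $0$. The initial $3$-template gives triples colour $k$ and other small sets colour $0$.

Suppose that $d$ is a function on isomorphism types of $\Theta$-configurations. Given a configuration on $V$ and a set $Z\subseteq V$, we write $d(Z)$ for the value of $d$ at its restriction to $F\sqcup(Z\times P)$.

\begin{theorem}\label{refine}
Let $n\in\{2,3\}$, let $\Theta=(F,P,T,\theta)$ be an $n$-template, and let $d$ map the isomorphism types of $\Theta$-configurations into $k$. There are nonempty finite sets $R,U$, a number $j<k$, and an $n$-template $\Theta'$ with root $F\sqcup(R\times P)$ and petal $U\times P$, with the following property. Every $\Theta'$-configuration on a set $V$ is a $\Theta$-configuration on $R\sqcup(V\times U)$, and for $Z\subseteq V$,
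\begin{equation}\label{mono}
d(Z\times U)=j\ \text{ if }|Z|=2,\qquad d(R\sqcup(Z\times U))=j\ \text{ if }|Z|\in\{1,3\}.
\end{equation}
\end{theorem}

The two cases follow the same plan. We introduce finite structures $H$, called \emph{patterns}, and a disjoint sum operation on them. To each pattern we attach a $\Theta$-configuration $c_H$ on its vertex set, compatibly with isomorphisms and induced substructures. The isomorphism types of nonempty patterns form a free commutative semigroup $W$, generated by the types that are not sums, and $d$ becomes a function on $W$ by $d(H)=d(c_H)$. We use the same letter for a pattern and its vertex set. The words ``span'' and ``small'' refer to $\Theta$ unless $\Theta'$ is mentioned.

\begin{proof}[Proof of Theorem~\ref{refine} for $n=3$]
A pattern is a finite $3$-uniform hypergraph in which each edge has a \emph{level} in $\{1,\ldots,k\}$. Sums are disjoint unions. The colouring $c_H$ agrees with $\theta$ on small sets. For any other set, consider the edges contained in its span. If their number is odd, the set gets colour $k$. Otherwise it gets the highest level of these edges, or $0$ if there are none.

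For $0\leq\lambda\leq k$, let $W_\lambda\subseteq W$ consist of the patterns with all levels at most $\lambda$. In each $\widetilde W_\lambda$, some colour class of $\tilde d$ is central. There are $k+1$ semigroups and $k$ colours, so for some $\lambda<\mu$ the same colour $j$ is central in both $\widetilde W_\lambda$ and $\widetilde W_\mu$.

For $U\in W_\lambda$ and a finite set $V$, define a pattern $g_V(U)$ on $V\times U$ as follows. Put a copy of $U$ on each $\{v\}\times U$, and add an edge $Z\times\{u\}$ of level $\mu$ for each $Z\in[V]^3$ and $u\in U$. For nonempty $V$ this gives a homomorphism $g_V:W_\lambda\longrightarrow W_\mu$, and $g_2(U)=2U$. Doubling is an automorphism of $\widetilde W_\lambda$, so the set $\{w\in\widetilde W_\lambda\mid\tilde d(2w)=j\}$ is central. Apply Lemma~\ref{recurrence} to this set, to the colour class $j$ in $\widetilde W_\mu$, and to $g_1$ and $g_3$. After clearing denominators we obtain $U\in W_\lambda$ and $R\in W_\mu$ with
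\[
d(g_2(U))=d(R+g_1(U))=d(R+g_3(U))=j.
\]

Let $\Theta'$ have one label, and let its rule $\theta'$ on $V$ be the restriction of $c_{R+g_V(U)}$ to the sets that are small for $\Theta'$. A set that is small for $\Theta$ is small for $\Theta'$, so obeying $\Theta'$ implies obeying $\Theta$. Also \eqref{mono} holds, since every subset of the configurations appearing there is small for $\Theta'$.

To see that $\Theta'$ is a $3$-template, let $\varnothing\neq Q\subseteq U\times P$ and $E\subseteq F\sqcup(R\times P)$, with spans $\bar Q\subseteq U$ and $\bar E\subseteq R$.
\begin{description}
\item[Case 1] $|\bar Q|\geq2$. Neither $Q^{[2]}$ nor $E\cup Q^{[3]}$ is small. The span of $Q^{[2]}$ contains an even number of edges, all of level at most $\lambda$, so $\theta'(Q^{[2]})\leq\lambda<k$. The span of $E\cup Q^{[3]}$ contains an edge of level $\mu$, so $\theta'(E\cup Q^{[3]})\geq\mu>\lambda$.
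\item[Case 2] $|\bar Q|=1$. Then $Q^{[2]}$ is small, so its colour is less than $k$. If $\bar E=\varnothing$, all three sets are small, and their colours are not all equal because $\Theta$ is a $3$-template. Otherwise let $m$ be the number of edges in $\bar E$. If $m$ is even, then $E\cup Q^{[3]}$ is not small and its span contains $m+1$ edges, so it has colour $k$. If $m$ is odd, then $|\bar E|\geq3$. So $E\cup Q^{[1]}$ is not small and its span contains $m$ edges, and it has colour $k$.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{refine} for $n=2$]
Identify $T$ with the cyclic group of order $|T|$, and let $N=(k+1)^2$. A pattern is a finite set in which each pair carries an element of $T\times\omega$, consisting of a label and a \emph{weight}. In a sum, pairs that meet both summands carry $(0,0)$. On small sets $c_H$ agrees with $\theta_\gamma$, where $\gamma$ is the graph of labels of $H$. The colour of any other set is the largest weight of a pair in its span, reduced modulo $k+1$. Let $M(H)\geq1$ be the least positive integer that exceeds all weights in $H$.

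A \emph{letter} is a pair $(H,s)$ with $H\in W$ and $s<N$. Let $S$ be the free commutative semigroup on the letters. Given an $(N\times T)$-graph $\delta$ on $V$, define a pattern $g_\delta(H,s)$ on $V\times T\times H$ as follows.
\begin{itemize}
\item Each $\{v\}\times\{i\}\times H$ is a copy of $H$.
\item If $\delta(\{v,v'\})=(t,\epsilon)$ and $t\neq s$, then for all $i\in T$ and $u\in H$ the pair $\{(v,i,u),(v',i,u)\}$ has label $i+\epsilon$ and weight $N\cdot M(H)+t$.
\item All other pairs carry $(0,0)$.
\end{itemize}
For nonempty $V$, extend $g_\delta$ to a homomorphism $S\longrightarrow W$.

Suppose that $|V|=2$ and that the only pair has label $(t,\epsilon)$. Translating the coordinate $i$ shows that $g_\delta$ does not depend on $\epsilon$; call this homomorphism $h_t$. Since $h_t(H,t)=2|T|\cdot H$, the extension $h_t:\widetilde S\longrightarrow\widetilde W$ is surjective.

Let $\mathcal V$ be a minimal idempotent of $\beta\widetilde S$. Each $h_t(\mathcal V)$ is a minimal idempotent of $\beta\widetilde W$ and contains a colour class of $\tilde d$. As $N=k(k+2)+1$, there are $j<k$ and $J\subseteq N$ with $|J|\geq k+3$ such that $C=\tilde d^{-1}(j)$ belongs to $h_t(\mathcal V)$ for all $t\in J$. Both $C$ and $\bigcap_{t\in J}h_t^{-1}[C]$ are central. By Lemma~\ref{recurrence} and clearing denominators, there are $w\in S$ and $R\in W$ with
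\[
d(h_t(w))=j\quad(t\in J),\qquad d(R+g_\delta(w))=j\quad(\delta\text{ on one or three vertices}).
\]

Write $w=\sum_l(H_l,s_l)$ and $U=\bigsqcup_l(T\times H_l)$, so that $g_\delta(w)$ is a pattern on $V\times U$. Let $\Theta'$ have labels $J\times T$, and let $\theta'_\delta$ be the restriction of $c_{R+g_\delta(w)}$ to the sets that are small for $\Theta'$. As in the previous proof, (T1) holds, obeying $\Theta'$ implies obeying $\Theta$, and \eqref{mono} holds.

Let $\varnothing\neq Q\subseteq U\times P$ have span $\bar Q\subseteq U$. Among the $l$ for which $T\times H_l$ meets $\bar Q$, choose one with $M(H_l)$ largest. Put $J'=J\setminus\{s_l\}$, so that $|J'|\geq k+2$.
\begin{description}
\item[Case 1] $|\bar Q|\geq2$. Then $Q^{[2]}$ is not small. Under a label $(t,\epsilon)$ with $t\in J'$, the largest weight in its span is $N\cdot M(H_l)+t$, so its colour is $t$ modulo $k+1$. Each residue class has only $k+1$ members below $N$, so at least two colours occur.
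\item[Case 2] $\bar Q=\{(i,u)\}$. Write $Q=\bar Q\times Q_0$ and fix $t\in J'$. Under the label $(t,\epsilon)$, the colour of $Q^{[2]}$ is $\theta_{i+\epsilon}(Q_0^{[2]})$. This is not constant in $\epsilon$, because $\Theta$ is a $2$-template.
\end{description}
Finally, among labels that give the same colouring on two blocks, keep only one. This secures (T2) and preserves everything proved above.
\end{proof}

\section{A family of models of $\zfa$}\label{models}

Fix $n\in\{2,3\}$ and $k\geq1$. In this section ``template'' means $n$-template, and roots and petals are enumerated. We construct a generically coloured set of points, together with a supply of indices. Each index names an infinite family of blocks on which the colouring obeys a template.

The construction is a Fra\"iss\'e limit in the categorical sense~\cite{kubis}. For earlier uses of Fra\"iss\'e limits in permutation models, see~\cite{truss,hps}. Our supports contain finitely many points but may contain infinitely many indices. The effect is that dependence on new indices alone produces Dedekind-infinite sets (Lemma~\ref{dichotomy}).

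\subsection{Frames and structures}

\begin{definition}
A \emph{frame} $B$ consists of a finite set $A^B$ of \emph{points} and a countable tree $I^B$ of \emph{indices}, which is disjoint from $A^B$, has finite height, and has a least element $*$. Each index $e$ comes with:
\begin{itemize}
\item a template $\Theta_e$, whose petal we denote by $P_e$;
\item an enumerated copy $F_e\subseteq A^B$ of its root;
\item a family of pairwise disjoint enumerated copies of $P_e$ in $A^B\setminus F_e$, the \emph{$e$-blocks}.
\end{itemize}
Let $D_e$ be the union of $F_e$ and the $e$-blocks. We require the following.
\begin{enumerate}[(F1)]
\item $\Theta_*$ is the initial template, and every singleton is a $*$-block.
\item If $e<e'$, then $F_e\subseteq F_{e'}$, each $e$-block is contained in or disjoint from $F_{e'}$, $|P_e|$ divides $|P_{e'}|$, and each $e'$-block is a concatenation of $e$-blocks.
\item If $e<e'$, then every colouring of the subsets of any $F_{e'}\sqcup(V\times P_{e'})$ that obeys $\Theta_{e'}$ also obeys $\Theta_e$. Here $\Theta_e$ is applied to the root $F_e$, the $e$-blocks inside $F_{e'}$, and the consecutive pieces of length $|P_e|$ of the sets $\{v\}\times P_{e'}$.
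\end{enumerate}
A \emph{structure} is a frame with a colouring of $\wp(A^B)$ that obeys $\Theta_e$ on $D_e$ for every $e$.
\end{definition}

For frames or structures, we write $B\leq C$ if $A^B\subseteq A^C$, $I^B$ is a downward closed subtree of $I^C$, the templates, roots and colouring of $B$ are those inherited from $C$, and the following hold.
\begin{enumerate}[(E1)]
\item For $e\in I^B$, every $e$-block of $B$ is an $e$-block of $C$, and all other $e$-blocks of $C$ are disjoint from $A^B$.
\item If a point of $A^C\setminus A^B$ lies in an $e$-block and in an $e'$-block, where $e,e'\in I^B$, then $e$ and $e'$ are comparable.
\end{enumerate}
The relation $\leq$ is transitive. If $B,C\leq C'$ and $B\subseteq C$, then $B\leq C$.

Let $B\leq C$ and $a\in A^C\setminus A^B$. The indices $e\in I^B$ for which $a$ lies in an $e$-block form a nonempty finite chain. If $e$ is the largest of them, we call the $e$-block containing $a$ a \emph{cell} over $B$, of index $e$. By (F2) and (E2), the cells partition $A^C\setminus A^B$. For a set $s$ of cells, let $B+s$ be the restriction of $C$ to the points $A^B\cup\bigcup s$ and the indices $I^B$. Then $B\leq B+s\leq C$. For a single cell $b$ we write $B+b$.

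Given $e\in I^B$ and a finite set $V$, let $B[e,V]$ be the frame obtained from $B$ by adding the sets $\{v\}\times P_e$, $v\in V$, as new $e$-blocks, and cutting them into $e'$-blocks for each $e'<e$. Whenever all cells in $s$ have index $e$, the frame of $B+s$ is isomorphic to $B[e,s]$.

\begin{lemma}\label{completion}
Let $B\leq C$ be frames with the same indices, and let $\mathcal S\neq\varnothing$ be a family of sets of cells that covers all cells. Suppose that a colouring of $\bigcup_{s\in\mathcal S}\wp(A^{B+s})$ makes each $B+s$, $s\in\mathcal S$, a structure. Then it extends to a colouring that makes $C$ a structure.
\end{lemma}

\begin{proof}
Only finitely many indices have blocks outside $A^B$, and the others impose no further conditions. List these finitely many indices so that $e'$ precedes $e$ whenever $e'>e$, and choose a \emph{default label} of $\Theta_e$ for each of them. We treat them in turn, colouring all subsets of $D_e$ at the step for $e$.

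If $e'$ is incomparable with $e$, then $D_e\cap D_{e'}\subseteq A^B$ by (E2). So, when we reach $e$, the subsets of $D_e$ already coloured are those contained in one of the sets
\[
D_e\cap A^{B+s}\quad(s\in\mathcal S),\qquad D_e\cap D_{e'}\quad(e'>e\text{ already treated}).
\]
Each of these sets is the union of $F_e$ and some $e$-blocks. The colouring obeys $\Theta_e$ on each, by hypothesis in the first case and by (F3) in the second.

Define a graph $\gamma$ on the $e$-blocks as follows. A pair of blocks lying in one of the displayed sets gets the label determined by the colouring, which is unique by (T2). Any other pair gets the default label. By (T1), the colouring that $\Theta_e$ assigns to $\gamma$ agrees with all colours given so far. Use it on the small subsets of $D_e$, and give colour $k$ to the subsets of $D_e$ that are still uncoloured. Since $D_*=A^C$, every set eventually receives a colour.
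\end{proof}

Once the list and the default labels are fixed, this procedure commutes with isomorphisms over $B$ that preserve $\mathcal S$ and the given colouring.

\begin{corollary}\label{amalgamation}
If structures $C_1,C_2\geq B$ have only $B$ in common, then their union can be made into a structure $C\geq C_1,C_2$.
\end{corollary}

\begin{proof}
By (E1) and (E2), the union is a frame $C$ with $C_1,C_2\leq C$. An index $e\notin I^B$ has $D_e$ inside $A^{C_1}$ or inside $A^{C_2}$, so it imposes no further condition. Ignore these indices and apply Lemma~\ref{completion}, with $\mathcal S$ consisting of the set of cells of $C_1$ and the set of cells of $C_2$.
\end{proof}

The next lemma enlarges the root of a template to all of $A^B$.

\begin{lemma}\label{root}
Let $B+b$ be a structure, where $b$ is a cell of index $e$. There is an $n$-template $\Theta^{B,b}$ with root $A^B$ and petal $P_e$ such that every colouring obeying it makes $B[e,V]$ a structure extending $B$, in which $B+b'$ is isomorphic to $B+b$ over $B$ for every cell $b'$.
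\end{lemma}

\begin{proof}
We use the labels of $\Theta_e$. For $|V|\leq1$, copy the colourings of $B$ and $B+b$. For $|V|=2$ and a label $\sigma$, apply Lemma~\ref{completion} to two copies of $B+b$, with $\sigma$ as the default label for $e$. The index $e$ is treated first, so the two new $e$-blocks receive the label $\sigma$. This gives (T2). For $|V|=3$, apply Lemma~\ref{completion} to the three colourings already assigned to the pairs in $V$, with one fixed choice of default labels. By the remark after that lemma, these colourings satisfy (T1), so they determine a template.

For any index $e'$, any three $e'$-blocks of $B[e,V]$ lie within $A^B$ and three cells. So each colouring that obeys this template makes $B[e,V]$ a structure, and the assertion about $B+b'$ is clear.

On $F_e$ together with the new blocks, the new rule agrees with that of $\Theta_e$. This shows that we have a $2$-template if $n=2$. If $n=3$, it remains to consider a nonempty $Q\subseteq P_e$ and a set $E\subseteq A^B$ with $E\not\subseteq F_e$. For each $e'\leq e$, the set $E\cup Q^{[3]}$ meets at least three new $e'$-blocks and has a point in $A^B\setminus F_{e'}$. It is therefore not a small subset of $D_{e'}$. So the procedure of Lemma~\ref{completion} gives it colour $k$, whereas $Q^{[2]}$ has colour less than $k$.
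\end{proof}

\subsection{The limit and its supports}

Fix a countable elementary submodel $\M$ of $H(\omega_1)$. Its only purpose is to restrict attention to countably many structures and maps. It contains all templates, and it is closed under finite modifications and under the constructions above.

Start with the structure $B_0$ that has no points and the single index $*$. By Corollary~\ref{amalgamation} and bookkeeping, we can build a chain $B_0\leq B_1\leq\cdots$ of structures from $\M$ with the property below. Here a \emph{support} is a structure $B\in\M$ such that $B\leq B_m$ for some $m$.
\begin{description}
\item[Extension] If $B$ is a support and $B\leq C\in\M$, then some isomorphism in $\M$ maps $C$ onto a support and fixes $B$ pointwise.
\end{description}
Indeed, there are only countably many pairs $(B,C)$, and each is dealt with by amalgamating a copy of $C$ with some $B_m\geq B$.

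Let $A$ be the set of all points of the $B_m$, let $c:[A]^{<\omega}\longrightarrow k+1$ be the union of their colourings, and let $\Omega$ be the set of all their points and indices. By Extension, $A$ is infinite. Let $G$ be the group of permutations $\pi$ of $\Omega$ such that the restrictions of $\pi$ and $\pi^{-1}$ to each support belong to $\M$ and are isomorphisms onto supports. Then $G$ preserves $A$ and $c$. A back-and-forth argument using Extension gives the following.
\begin{description}
\item[Homogeneity] Every isomorphism in $\M$ between supports extends to an element of $G$.
\end{description}
Let $G_B$ be the pointwise stabilizer of the support $B$. Any two supports lie in a common one, every element of $\Omega$ lies in a support, and $\pi G_B\pi^{-1}=G_{\pi B}$. So the groups $G_B$ generate a normal filter.

The cells over a support $B$ do not depend on the $B_m$ in which they are computed, and they partition $A\setminus A^B$. If $s$ is a finite set of cells, then $B+s$ is a support. By Homogeneity, the orbit $G_Bb$ of a cell $b$ consists of the cells $b'$ such that $B+b'$ is isomorphic to $B+b$ over $B$. By Lemma~\ref{root}, Extension and Homogeneity, we also have:
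\begin{description}
\item[Realization] Every $\Theta^{B,b}$-configuration is isomorphic to the restriction of $c$ to $B+s$ for some finite $s\subseteq G_Bb$. This set $s$ is unique up to the action of $G_B$.
\end{description}
In particular, $G_Bb$ is infinite.

\begin{lemma}\label{dichotomy}
Let $G$ act on a set containing $x$, and let $B\leq C$ be supports such that $G_C$ fixes $x$ and $G_B$ does not. Then one of the following holds.
\begin{enumerate}[(a)]
\item For some support $C'$, the group $G_{C'}$ fixes infinitely many elements of the orbit $G_Bx$.
\item There are a support $B'\geq B$, a cell $b$ over $B'$, and a $G_{B'}$-equivariant injection $G_{B'}b\longrightarrow G_Bx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B^*$ be the restriction of $C$ to all of its points and to the indices in $I^B$.

\emph{Case 1: $G_{B^*}$ does not fix $x$.} For $\pi,\rho\in G_{B^*}$, call $(\pi,\rho)$ \emph{free} if $\pi C$ and $\rho C$ share no index outside $I^B$ and their union is a support. Note that $\pi C$ and $\rho C$ both have $A^C$ as their set of points. If $(\pi,\rho)$ and $(\pi',\rho')$ are free, Homogeneity gives $\tau\in G$ such that $\tau\pi$ agrees with $\pi'$ on $C$ and $\tau\rho$ agrees with $\rho'$ on $C$. Hence the equation $\pi x=\rho x$ holds either for all free pairs or for none.

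Choose $\pi\in G_{B^*}$ with $\pi x\neq x$, and a support containing $C$ and $\pi C$. Add to this support a fresh copy of the indices $I^C\setminus I^B$, with the same templates, roots and blocks as in $C$. The result is a structure, and the new indices have no blocks outside $A^C$. By Extension and Homogeneity, we obtain $\rho\in G_{B^*}$ such that both $(1,\rho)$ and $(\pi,\rho)$ are free. Since $\rho x$ cannot equal both $x$ and $\pi x$, the equation holds for no free pair.

Now add to $B^*$ infinitely many disjoint copies of $I^C\setminus I^B$, in the same way. This gives a structure in $\M$, which by Extension we may take to be a support $C'$. The copies provide $\pi_i\in G_{B^*}$, $i<\omega$, such that $\pi_iC\leq C'$ and $(\pi_i,\pi_l)$ is free for $i\neq l$. The elements $\pi_ix$ are distinct and are fixed by $G_{C'}$. Thus (a) holds.

\emph{Case 2: $G_{B^*}$ fixes $x$.} Take a minimal finite set $s$ of cells over $B$ such that $G_{B+s}$ fixes $x$. It is nonempty. Choose $b\in s$, of index $e$ say, and put $B'=B+(s\setminus\{b\})$. The formula $f(\pi b)=\pi x$, for $\pi\in G_{B'}$, defines an equivariant map on $G_{B'}b$. By the minimality of $s$, it is not constant.

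Suppose that $f(b')=f(b'')$ with $b'\neq b''$, and let $b_1\neq b_2$ be any members of $G_{B'}b$. In the frame $B'[e,\{1,2,3\}]$, colour the part given by $\{1,2\}$ like $B'+\{b_1,b_2\}$. Colour each of the parts given by $\{1,3\}$ and $\{2,3\}$ like $B'+\{b',b''\}$, with $3$ corresponding to $b''$. These colourings agree where they overlap. By Lemma~\ref{completion}, Extension and Homogeneity, there is a cell $b_3$ such that $(b_1,b_3)$ and $(b_2,b_3)$ both lie in the $G_{B'}$-orbit of $(b',b'')$. Then $f(b_1)=f(b_3)=f(b_2)$, so $f$ is constant. This contradiction shows that $f$ is injective, and (b) holds.
\end{proof}

\section{The truth-value of $\hind_n(k)$ in the models}\label{truth}

We keep the notation of Section~\ref{models}, and call a set \emph{symmetric} if some $G_B$ fixes it.

\begin{proposition}\label{negative}
There is no infinite symmetric $Y\subseteq[A]^{<\omega}$ such that $c$ is constant on $\fs_{\leq n}(Y)$.
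\end{proposition}

\begin{proof}
Let $G_B$ fix the infinite set $Y$. As $A^B$ is finite, some $y\in Y$ is not contained in $A^B$. Add to $B$ all but one of the cells that meet $y$. Then $y=E\cup Q$, where $E\subseteq A^B$ and $Q$ is a nonempty subset of a cell $b$. For every $b'\in G_Bb$, the family $Y$ contains the union of $E$ with the copy of $Q$ in $b'$.

By Realization, every colour that $\Theta^{B,b}$ assigns to $Q^{[2]}$ is attained on $\fs_{\leq2}(Y)$. Likewise, every colour that it assigns to $E\cup Q^{[1]}$ or $E\cup Q^{[3]}$ is attained on $\fs_{\leq3}(Y)$. Since $\Theta^{B,b}$ is an $n$-template, at least two colours occur on $\fs_{\leq n}(Y)$.
\end{proof}

\begin{proposition}\label{positive}
Let $b$ be a cell over a support $B$, and let $O=G_Bb$.
\begin{enumerate}
\item For every $G_B$-invariant $d:[O]^{<\omega}\longrightarrow k$, there is an infinite symmetric $Y\subseteq[O]^{<\omega}$ such that $d$ is constant on $\fs_{\leq3}(Y)$.
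\item If $n=3$, there is an infinite symmetric $Y\subseteq O$ such that $[Y]^2$ lies in a single $G_B$-orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e$ be the index of $b$, and let $\Theta=\Theta^{B,b}$.

(1) By Realization, $d$ induces a function on the isomorphism types of $\Theta$-configurations. Let $R$, $U$ and $\Theta'$ be given by Theorem~\ref{refine}. Enumerate the petal $U\times P_e$ as a concatenation of copies of $P_e$. Colour $B[e,R]$ as $\Theta'$ colours its root; by Lemma~\ref{root} this is a structure. Add a new index $e'$ immediately above $e$, with template $\Theta'$, with all points as its root, and with no blocks. Condition (F2) is clear. Condition (F3) holds by Lemma~\ref{root}, because obeying $\Theta'$ implies obeying $\Theta$. We thus have a structure $B'\geq B$, which by Extension we may take to be a support. We identify $R$ with the corresponding subset of $O$.

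For each finite $V$, any colouring that obeys $\Theta'$ makes $B'[e',V]$ a structure. So by Extension there are infinitely many $e'$-blocks in $A$, all disjoint from $A^{B'}$. Each $e'$-block $p$ is the concatenation of a set $s_p$ of $e$-blocks. The only indices of $B$ comparable with $e'$ are those $\leq e$, so by (E2) the members of $s_p$ are cells over $B$. The colouring $c$ obeys $\Theta'$, and hence $\Theta$, on $A^{B'}$ together with any finitely many $e'$-blocks. It follows that $s_p\subseteq O$. The family
\[
Y=\{R\cup s_p\mid p\text{ is an }e'\text{-block}\}
\]
is infinite and fixed by $G_{B'}$. Its sums of one, two and three members have the forms $R\cup s_p$, $s_p\cup s_{p'}$ and $R\cup s_p\cup s_{p'}\cup s_{p''}$. By \eqref{mono}, $d$ is constant on them.

(2) Repeat the construction with $R=\varnothing$, $|U|=1$ and $\Theta'=\Theta$, and let $Y\subseteq O$ be the set of $e'$-blocks. Since $\Theta$ has only one label, all pairs from $Y$ give isomorphic configurations. By Homogeneity they lie in one $G_B$-orbit.
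\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{intervals} we may assume that $k_3<\infty$. Let $G^3$, acting on $\Omega^3$, be the group of Section~\ref{models} for $(n,k)=(3,k_3)$. If $k_2<\infty$, let $G^2$, acting on $\Omega^2$, be the group for $(n,k)=(2,k_2)$. If $k_2=\infty$, let $\Omega^2$ be empty and $G^2$ trivial. Take $\Omega^2\sqcup\Omega^3$ as the set of atoms, with the group $G^2\times G^3$ and the filter generated by the groups $G^2_{B}\times G^3_{B'}$. We call these groups \emph{basic}, and consider the resulting permutation model.

The points of $\Omega^3$ with their colouring witness the failure of $\hind_3(k_3+1)$, by Proposition~\ref{negative}. In particular $\hind$ fails. If $k_2<\infty$, the points of $\Omega^2$ witness the failure of $\hind_2(k_2+1)$ in the same way.

Next let $X$ be an infinite Dedekind-finite set of the model, and let $d$ be a function of the model from $[X]^{<\omega}$ to a finite ordinal. Choose a basic group that fixes $X$ and $d$. Since $X$ is not well-orderable, one of the two factors of this group, say $G^n_B$, moves some $x\in X$. We apply Lemma~\ref{dichotomy} to $x$ and $G^n$. The other factor of $G^2\times G^3$ commutes with $G^n$ and acts trivially on $\Omega^n$. So any subgroup of it that fixes $x$ also fixes every element of $G^n_Bx\subseteq X$, as well as every object built from $\Omega^n$.

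Alternative (a) would therefore make $X$ Dedekind-infinite. So (b) holds, and it gives an injection $O=G^n_{B'}b\longrightarrow X$ that belongs to the model. Pulling back $d$ along it gives a $G^n_{B'}$-invariant function on $[O]^{<\omega}$. There are two cases.
\begin{itemize}
\item Suppose that $n=2$. If $d$ has at most $k_2$ values, then Proposition~\ref{positive}(1) gives an infinite family in the model whose sums of at most three terms are monochromatic.
\item Suppose that $n=3$. The same conclusion holds if $d$ has at most $k_3$ values. For any number of values, Proposition~\ref{positive}(2) gives an infinite $Y\subseteq O$ in the model with $[Y]^2$ monochromatic. Fixing $b_0\in Y$, we see that all sums of at most two terms from $\{\{b_0,b'\}\mid b'\in Y\setminus\{b_0\}\}$ lie in $[Y]^2$.
\end{itemize}
Since $k_3\leq k_2$, this proves $\hind_3(k_3)$, and $\hind_2(k)$ for all finite $k\leq k_2$. If $k_2=\infty$, only the second case occurs, so $\rt$ holds as well.

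Finally, both alternatives of Lemma~\ref{dichotomy} give an infinite orbit. So a basic group that fixes a finite set fixes each of its elements. Hence the union of any $\omega$-sequence of finite sets in the model is well-orderable, and $\kl$ holds. Pincus's theorem now yields the required model of $\zf$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{implications}]
The stated implications hold by Proposition~\ref{known} and monotonicity. Suppose that $n\leq3$. If $m\geq4$ or $l>k$, apply Theorem~\ref{main} with $k_2=k_3=k$. In the remaining case $n=2$ and $m=3$, apply it with $k_2=\infty$ and $k_3=1$.
\end{proof}

We can now add $\hind_3(k)$ to the diagrams of~\cite{fb}. The other principles appearing there are Dependent Choice ($\mathsf{DC}$), Countable Choice ($\mathsf{CC}$), the Boolean Prime Ideal theorem ($\mathsf{BPI}$), the Order Extension Principle ($\mathsf{OEP}$), the Ordering Principle ($\mathsf{OP}$) and the Kinna--Wagner principle ($\mathsf{KW}$).

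\begin{corollary}\label{classical}
Let $k\geq2$. Over $\zf$, the principle $\hind_3(k)$ is strictly weaker than each of $\mathsf{DC}$, $\mathsf{CC}$, $\fdf$ and $\hind$. It neither implies nor follows from any of $\rt$, $\kl$, $\mathsf{BPI}$, $\mathsf{OEP}$, $\mathsf{OP}$, $\mathsf{KW}$ and Form 82.
\end{corollary}

\begin{proof}
We have $\mathsf{DC}\Rightarrow\mathsf{CC}\Rightarrow\fdf\Rightarrow\hind\Rightarrow\hind_3(k)$. By Theorem~\ref{main} with $k_3=\infty$, $\hind_3(k)$ implies neither $\hind$ nor Form 82. Each of the other listed principles implies $\kl$, and not even $\hind$ implies $\kl$~\cite[Section 3]{fb}. In the other direction, $\rt$ does not imply $\hind_3(k)$, by Theorem~\ref{main} with $k_2=\infty$ and $k_3=1$. The remaining six principles do not imply even $\hind_2(2)$~\cite[Section 5]{fb}.
\end{proof}

The conjunction of $\hind$ and $\kl$ is equivalent to $\fdf$~\cite[Section 2]{fb}. By Theorem~\ref{main}, adding $\kl$ to the principles for short sums causes no collapse at all. Our models do not settle what happens under stronger hypotheses.

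\begin{question}
Does Theorem~\ref{main} remain true with $\mathsf{OP}$, or with $\mathsf{BPI}$, in place of $\kl$?
\end{question}

\end{document}
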